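\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}^*}
\newcommand{\AU}{\mathcal{A}^*}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On commuting Tonelli Hamiltonians: Mather sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Commuting Tonelli Hamiltonians are known to share their weak KAM solutions, Aubry sets and Ma\~n\'e sets. We show that they need not share their Mather sets: in every dimension $\ge5$ there is a $C^\infty$ commuting pair for which one Mather set is the whole zero section and the other has measure zero in it. On surfaces the Mather sets agree away from equilibria, and they are equal in the real analytic case. In every dimension, the two Lax-Oleinik semigroups converge at the same rate up to a linear change of time.
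\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold and $\pi:T^*M\to M$ is the projection. A \emph{Tonelli Hamiltonian} is a $C^2$ function $H(q,p)$ on $T^*M$ that is superlinear in $p$ and has positive definite fiberwise Hessian $H_{pp}$. We write $X_H$ for its vector field, $\phi^t_H$ for its flow and $L_H$ for its Lagrangian. Two Hamiltonians \emph{commute} if their Poisson bracket vanishes.

Let $\eta$ be a smooth closed 1-form with class $c\in H^1(M,\R)$. Mather's $\alpha$-function is
$$\alpha_H(c)=-\min_\mu\int(L_H-\eta)\,d\mu,$$
where $\mu$ runs over the invariant probability measures of the Euler-Lagrange flow. The measures attaining the minimum are called \emph{$c$-minimal}, and we carry them to $T^*M$ by the Legendre transformation. The \emph{Mather set} $\MM_{H,c}\subset T^*M$ is the closure of the union of their supports.

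The Lax-Oleinik semigroups act on $C^0(M,\R)$ by
\begin{align*}
T^-_{H,\eta,t}u(q)&=\inf_{\gamma(t)=q}\Big\{u(\gamma(0))+\int_0^t(L_H-\eta+\alpha_H(c))(\gamma,\dot\gamma)\,ds\Big\},\\
T^+_{H,\eta,t}u(q)&=\sup_{\gamma(0)=q}\Big\{u(\gamma(t))-\int_0^t(L_H-\eta+\alpha_H(c))(\gamma,\dot\gamma)\,ds\Big\}.
\end{align*}
They are non-expansive in the uniform norm. Their sets of fixed points $\mathcal S^-_H(\eta)$ and $\mathcal S^+_H(\eta)$ consist of the backward and forward \emph{weak KAM solutions}. We denote the \emph{Aubry set} by $\AU_{H,c}\subset T^*M$, and use the following standard facts \cite{Mat1,Mat2,Man,Ca,Fa}.

$\bullet$ $\AU_{H,c}$ is a compact invariant subset of $\{H=\alpha_H(c)\}$, on which $\pi$ is injective with Lipschitz inverse.

$\bullet$ An invariant probability measure is $c$-minimal if and only if it is supported in $\AU_{H,c}$.

$\bullet$ Each $u\in\mathcal S^-_H(\eta)$ is semi-concave and satisfies $H(q,\eta+d_qu)=\alpha_H(c)$ wherever it is differentiable. The graph of $\eta+du$ contains $\AU_{H,c}$.

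Let $H_1,H_2$ be commuting Tonelli Hamiltonians. Their semigroups commute, a fact which goes back to Barles and Tourin \cite{BT}. Cui and Li \cite{CL} and, independently, Zavidovique \cite{Za} proved that
\begin{equation}\label{known}
\mathcal S^\pm_{H_1}(\eta)=\mathcal S^\pm_{H_2}(\eta),\qquad \AU_{H_1,c}=\AU_{H_2,c},
\end{equation}
and that the Ma\~n\'e sets and the barrier functions also coincide. Cui \cite{Cu} treated the time-periodic case, and Davini and Zavidovique \cite{DZ} treated continuous strictly convex Hamiltonians.

The Mather set is missing from this list. By the work of Bernard \cite{Be} and Sorrentino \cite{So}, $\MM_{H_1,c}$ is invariant under $\phi^t_{H_2}$, but we know of no result that decides whether $\MM_{H_1,c}=\MM_{H_2,c}$. Our main theorem shows that this equality is false in general, even near the flat geodesic flow. We write $\T=\R/\Z$.

\begin{theo}\label{t1}
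Let $r\ge2$ and $\delta>0$. There are commuting $C^\infty$ Tonelli Hamiltonians $H_1,H_2$ on $T^*\T^5=\T^5\times\R^5$ such that
$$\MM_{H_1,0}=\T^5\times\{0\},\qquad \MM_{H_2,0}=\Sigma\times\{0\},$$
where $\Sigma$ is a compact set of Lebesgue measure zero. The functions $H_i-\frac12|p|^2$ are supported in $\{|p|\le\delta\}$ and have $C^r$ norm less than $\delta$. Neither flow has an equilibrium on the zero section.
\end{theo}

\begin{rem}
Let $N$ be a closed connected Riemannian manifold. Adding the kinetic energy of $N$ to both Hamiltonians gives a commuting pair on $T^*(\T^5\times N)$ with projected Mather sets $\T^5\times N$ and $\Sigma\times N$. So there are examples in every dimension $\ge5$.
\end{rem}

On surfaces the situation is different. Let $E_{H,c}$ be the set of equilibria of $H$ that lie in $\AU_{H,c}$.

\begin{theo}\label{t2}
Let $\dim M=2$, and let $H_1,H_2$ be commuting Tonelli Hamiltonians. For every class $c$,
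$$\MM_{H_1,c}\setminus\MM_{H_2,c}\subset E_{H_1,c}.$$
Moreover, $\MM_{H_1,c}=\MM_{H_2,c}$ in each of the following cases:
\begin{enumerate}
\item $c$ is a minimum point of neither $\alpha_{H_1}$ nor $\alpha_{H_2}$;
\item $\pi E_{H_1,c}$ and $\pi E_{H_2,c}$ have finite one-dimensional Hausdorff measure;
\item $M$, $H_1$ and $H_2$ are real analytic.
\end{enumerate}
\end{theo}

\begin{rem}
We do not settle dimensions $3$ and $4$. On surfaces, the only case left open is that of non-analytic Hamiltonians for which one of the sets $E_{H_i,c}$ has infinite length.
\end{rem}

The last result holds in every dimension and makes the first equality in \eqref{known} quantitative.

\begin{theo}\label{t3}
Let $H_1,H_2$ be commuting Tonelli Hamiltonians, and let $\eta$ be a smooth closed 1-form. There is $C\ge1$ such that
$$\|T^\pm_{H_2,\eta,Ct}u-w\|_\infty\le\|T^\pm_{H_1,\eta,t}u-w\|_\infty$$
for all $t\ge1$, $u\in C^0(M,\R)$ and $w\in\mathcal S^\pm_{H_1}(\eta)$.
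\end{theo}

\begin{rem}
Thus exponential convergence, or convergence at a rate $O(t^{-a})$, passes from one semigroup to the other. See \cite{WY,CZ} for rates of convergence for a single Hamiltonian.
\end{rem}

\begin{rem}
The proof of Theorem \ref{t1} follows the approximation scheme of Anosov and Katok \cite{AK}. Using this scheme to concentrate all invariant measures on a small set is a known idea; see \cite{FK,LS}. The difficulty here is that the large conjugacies of the scheme do not preserve the convex part of the Hamiltonian. Proposition \ref{key} overcomes this. Its proof combines high frequency averaging with the loops of Gromov's convex integration \cite{Gr}.
\end{rem}

\section{Proof of Theorem 1}

In this section smooth means $C^\infty$. We fix a smooth function $\chi(p)$ that equals $1$ near $0$ and is supported in the open unit ball.

\begin{defi}
A \emph{chart} is a smooth symplectic diffeomorphism between two neighborhoods of the zero section of $T^*\T^d$ that maps the zero section onto itself. The induced diffeomorphism of $\T^d$ is its \emph{base map}.
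\end{defi}

We first show that a small, rapidly oscillating drift can make a Hamiltonian completely integrable near the zero section. Let $d\ge3$ and write $q=(\theta,x)\in\T\times\T^{d-1}$, $p=(p_\theta,p_x)$.

\begin{prop}\label{key}
Let $K$ be smooth near the zero section and independent of $\theta,x_1,x_2$. Assume that $K=O(|p|^2)$ and that $K_{pp}>0$ at $p=0$. For any $r\ge2$ and $\delta>0$ there are a smooth function $R$ on $T^*\T^d$, a chart $\Phi$ and a number $\lambda\in(0,\delta)$ such that:
\begin{enumerate}
\item $R$ is independent of $x_1,x_2$, is supported in $\{|p|<\delta\}$, and $\|R\|_{C^r}<\delta$;
\item $\Phi$ preserves the functions $p_{x_1},p_{x_2}$, and its base map is uniformly $\delta$-close to the identity;
\item near the zero section, $(K+R)\circ\Phi=\lambda p_\theta+k(p)$, with $k=O(|p|^2)$ and $k''(0)>0$.
\end{enumerate}
\end{prop}

The proof needs some notation and two lemmas. Everything constructed in it is independent of $x_1,x_2$, because the data are.

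The function $K_\varepsilon(x,P)=\varepsilon^{-2}K(x,\varepsilon P)$ extends smoothly to $\varepsilon=0$, and $K_0(x,\cdot)$ is a positive definite quadratic form. Let $U=(0,\infty)\times\R^{d-1}$. For $u=(m,v)\in U$ and small $(e,J)\in\R\times\R^{d-1}$, let $\xi=Q_\varepsilon(u,x;e,J)$ be the solution near $0$ of
\begin{equation}\label{root}
m\xi+v\cdot J+K_\varepsilon(x,\xi,J)=e.
\end{equation}
Let $\PP$ be the finite dimensional space of polynomials in $(e,J)$ of degree $\le r$ with no constant term. We write $j^r$ for the Taylor polynomial of order $r$ at $(e,J)=0$, and put $\widehat Q(u,x)=j^rQ_0(u,x;\cdot)\in\PP$. Up to order two,
\begin{equation}\label{two}
\widehat Q(u,x)=\frac{e-v\cdot J}{m}-\frac1mK_0\Big(x,\frac{e-v\cdot J}{m},J\Big)+\cdots.
\end{equation}

\begin{lem}\label{loops}
There are a polynomial $W\in\PP$ that is even in $J$, an open ball $\mathcal W\subset\PP$ centered at $W$, and a smooth map $u:\T\times\T^{d-1}\times\mathcal W\to U$ such that
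$$\int_0^1\widehat Q(u(\tau,x,w),x)\,d\tau=w\qquad\text{for all }x\text{ and all }w\in\mathcal W.$$
\end{lem}

\begin{proof}
For $a>0$, let $\Gamma_a(m,v)\in\PP$ be the Taylor polynomial of the small root of the model equation $m\xi+v\cdot J+a\xi^2=e$. Then
$$\Gamma_1(m,v)=\sum_{j=1}^r\kappa_jm^{1-2j}(e-v\cdot J)^j,\qquad \Gamma_a(m,v)=a^{-1/2}\,\Gamma_1(a^{-1/2}m,v).$$
Here the $\kappa_j$ are the Taylor coefficients of $(\sqrt{1+4s}-1)/2$, and none of them vanishes.

Suppose that a linear form on $\PP$ is constant on $\Gamma_1(U)$. Comparing powers of $m$, we see that it vanishes on every $(e-v\cdot J)^j$. Expanding in $v$, we see that it is zero. Hence the convex hull $\mathcal C=\conv\Gamma_1(U)$ has nonempty interior.

The set $\mathcal C$ is invariant under $J\mapsto-J$, so it has an interior point $W_0$ that is even in $J$. Letting $m\to\infty$ shows that $0\in\overline{\mathcal C}$. Therefore $tW_0$ is interior to $\mathcal C$ for $0<t\le1$. Put $a(x)=K_0(x,1,0)$ and $W_1=(\max a)^{-1/2}W_0$. For every $x$, the point $W_1$ is interior to $\conv\Gamma_{a(x)}(U)=a(x)^{-1/2}\mathcal C$. By compactness there is a finite set $U_0\subset U$ such that $W_1$ is interior to $\conv\Gamma_{a(x)}(U_0)$ for every $x$.

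The polynomial $\widehat Q((m,Lv),x)(e,J/L)$ comes from the equation
$$m\xi+v\cdot J+K_0(x,\xi,J/L)=e.$$
So it tends to $\Gamma_{a(x)}(m,v)$ as $L\to\infty$, uniformly in $x$. Fix a large $L$ and put $W(e,J)=W_1(e,LJ)$. Choose a smooth loop $\gamma:\T\to U$ through all the points $(m,Lv)$ with $(m,v)\in U_0$. Then a ball $\mathcal W$ centered at $W$ lies in the interior of $\conv\widehat Q(\gamma(\T),x)$ for every $x$.

It follows that, for $w\in\mathcal W$, the function
$$\ell\longmapsto\int_0^1\exp\big\langle\ell,\widehat Q(\gamma(s),x)-w\big\rangle\,ds$$
on the dual of $\PP$ is proper and has positive definite Hessian. Its unique minimum point depends smoothly on $(x,w)$. At this point, normalize the integrand to a probability density $\rho(s,x,w)>0$. The vanishing of the gradient says that $\int_0^1\widehat Q(\gamma(s),x)\rho\,ds=w$. We obtain $u$ by reparametrizing $\gamma$ with $\tau=\int_0^s\rho$.
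\end{proof}

Since $W$ is even in $J$ and is an average of the polynomials \eqref{two}, we have
\begin{equation}\label{W}
W=be-W_2(e,J)+\text{terms of degree}\ge3,
\end{equation}
where $b>0$ and $W_2$ is a positive definite quadratic form.

Let $\nu$ be a small real parameter, and put $\varepsilon=\nu^{r+1}$. A function is \emph{divisible by $\nu^i$} if it is $\nu^i$ times a function that is smooth in all the variables, including $\nu$ near $0$.

\begin{lem}\label{formal}
For small $|\nu|$ there are smooth maps $w(\nu,x)\in\mathcal W$ and $\sigma(\nu,\tau,x)\in\PP$, with $\tau\in\T$, such that
\begin{equation}\label{error}
W+\partial_\tau\sigma-j^r\big[Q_\varepsilon(u(\tau,x,w),x;e,J+\nu\partial_x\sigma)\big]
\end{equation}
is divisible by $\nu^{r(r+1)}=\varepsilon^r$.
\end{lem}

\begin{proof}
The Taylor polynomial in \eqref{error} has the form
$$\widehat Q(u(\tau,x,w),x)+\nu\,\mathcal R(\nu,\tau,x,w,\partial_x\sigma),$$
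where $\mathcal R$ is a smooth $\PP$-valued function of finitely many real variables. Start from $w^0=W$ and $\sigma^0=0$. Writing $\mathcal R^i=\mathcal R(\nu,\tau,x,w^i,\partial_x\sigma^i)$, define
\begin{align*}
w^{i+1}&=W-\nu\int_0^1\mathcal R^i\,d\tau,\\
\sigma^{i+1}&=\int_0^\tau\big(\widehat Q(u(\tau',x,w^{i+1}),x)+\nu\mathcal R^i-W\big)\,d\tau'.
\end{align*}
For small $|\nu|$ we have $w^{i+1}\in\mathcal W$. By Lemma \ref{loops} the last integrand has mean zero, so $\sigma^{i+1}$ is periodic in $\tau$.

If $w^{i+1}-w^i$ and $\sigma^{i+1}-\sigma^i$ are divisible by $\nu^i$, then so is $\mathcal R^{i+1}-\mathcal R^i$. The next two differences are then divisible by $\nu^{i+1}$. By induction this holds for all $i\ge0$. For the pair $(w^{i+1},\sigma^{i+1})$, the expression \eqref{error} equals $\nu(\mathcal R^i-\mathcal R^{i+1})$, which is divisible by $\nu^{i+1}$. So $r(r+1)$ steps suffice.
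\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Abbreviate $u=u(\tau,x,w(\nu,x))$, and put
$$P=(W+\partial_\tau\sigma,\ J+\nu\partial_x\sigma).$$
At $\nu=0$ the map $(e,J)\mapsto P$ has the invertible linear part $((e-v\cdot J)/m,J)$. For small $|\nu|$ it therefore has a local inverse at $0$, which is smooth in all the parameters. Let $E(\nu,\tau,x,P)$ be the $e$-component of this inverse. By \eqref{root} and Lemma \ref{formal}, the Taylor coefficients of order $\le r$ at $P=0$ of
$$E-u\cdot P-K_\varepsilon(x,P)$$
are divisible by $\varepsilon^r$.

Now let $\nu=1/N$, where $N$ is a large integer, and substitute $\tau=N\theta$. Near the zero section, define
$$K'(\theta,x,p)=\varepsilon^2E(\nu,N\theta,x,p/\varepsilon),\qquad D=K'-K.$$
The Taylor polynomial of order $r$ of $D$ at $p=0$ is
$$D_r=\varepsilon\,u\cdot p+\sum_{j=1}^r\varepsilon^{r+2-j}\,d_j(\nu,N\theta,x,p),$$
where $d_j$ is smooth and is a homogeneous polynomial of degree $j$ in $p$. Each $\theta$-derivative costs a factor $N$. Hence the coefficients of $D_r$ have $C^r$ norm $O(N^r\varepsilon)=O(\nu)$ on $\T^d$. Put
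$$R=\chi(p/\delta)D_r+\chi(p/\rho)(D-D_r).$$
The first term has $C^r$ norm $O(\nu)$. For fixed $N$, the second has $C^r$ norm $O(\rho)$ as $\rho\to0$, because $D-D_r$ vanishes to order $r+1$ at $p=0$. Taking $N$ large and then $\rho$ small gives (1). Also, $K+R=K'$ near the zero section.

By \eqref{W}, the relation $I=\varepsilon(W(e,J),J)$ defines $(e,J)$ as a smooth function of $I\in\R^d$ near $0$. Consider the generating function
$$S(q,I)=I\cdot q+\varepsilon\nu\,\sigma(\nu,N\theta,x)(e,J).$$
We have $\partial_qS=\varepsilon P$. Thus $\partial_qS$ vanishes at $I=0$, and $\partial_I\partial_qS$ is invertible there. The map $q\mapsto\partial_IS(q,0)=q+O(\nu)$ is a local diffeomorphism of $\T^d$ homotopic to the identity, so it is a diffeomorphism. Therefore
$$\Phi(\partial_IS,I)=(q,\partial_qS)$$
defines a chart. It satisfies (2) for large $N$, since $\sigma$ is independent of $x_1,x_2$. Finally, by the definition of $E$ and by \eqref{W},
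$$K'\circ\Phi=\varepsilon^2e=\frac\varepsilon bI_\theta+\frac1bW_2(I_\theta/b,I_x)+O(|I|^3).$$
This is a function of $I$ alone, so (3) holds with $\lambda=\varepsilon/b$.
\end{proof}

We now take $d=5$. Let $\R^2\subset\R^4\subset\R^5$ be spanned by the first two and the first four basis vectors, and let $\T^2\subset\T^4\subset\T^5$ be the corresponding subtori. If $H$ vanishes on the zero section, then $\phi^t_H$ preserves the zero section and restricts there to the flow of $v_H(q)=\partial_pH(q,0)$.

\begin{defi}
A pair $(H,F)$ of commuting smooth functions on $T^*\T^5$ is \emph{admissible} if there are a chart $\Psi$ and rational vectors $X\in\R^2$, $Y\in\R^4\setminus\R^2$ such that, near the zero section,
$$H\circ\Psi=X\cdot p+k(p),\qquad F\circ\Psi=Y\cdot p,$$
with $k=O(|p|^2)$ and $k''(0)>0$. We regard $\Psi$ and its base map $\psi$ as part of the data. Note that $v_H=\psi_*X$ and $v_{H+F}=\psi_*(X+Y)$.
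\end{defi}

\begin{prop}\label{step}
Let $(H,F)$ be admissible, and let $f:\T^5\to[0,1]$ be a continuous function that vanishes on $\psi(\T^4)$. For any $r\ge2$ and $\delta>0$ there are an admissible pair $(H',F')$ with base map $\psi'$, a diffeomorphism $g$ of $\T^5$ and a time $T>0$ such that:
\begin{enumerate}
\item[(a)] $H'-H$ and $F'-F$ are supported in $\{|p|<\delta\}$ and have $C^r$ norm less than $\delta$;
\item[(b)] $g$ commutes with the translations by $\T^2$ and fixes $\T^4$ pointwise, and $\psi'$ is uniformly $\delta$-close to $\psi\circ g$;
\item[(c)] the average of $f$ over any orbit segment of $v_{H'+F'}$ of duration $T$ is less than $\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the diffeomorphism $g$.} Let $V=\R^2\oplus\R Y$. Choose a nonzero integer linear form $s(q)$ in $q_3,q_4$ that vanishes on $Y$. For $s\in\T$, let $g^t_s$ be the flow on $\T$ of
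$$\dot y=\sin(\pi s)\sin(\pi y)\sin(\pi(y-s)).$$
The right side is $1$-periodic in both $s$ and $y$. The point $y=0$ is fixed, and for $0<s<1$ it attracts every point other than $s$. For any $\beta>0$, the convergence is uniform on the set where $s\in[\beta,1-\beta]$, $y\in[0,1]$ and $|y-s|\ge\beta$. For each $y$, this excludes a set of $s$ of measure at most $4\beta$.

Put $g(q)=(q_1,\dots,q_4,g^t_{s(q)}(q_5))$. This diffeomorphism commutes with the translations along $V$ and fixes $\T^4$ pointwise. The form $s$ is uniformly distributed on each coset of $\T^4$, and $f\circ\psi$ is small near $\T^4$. So for large $t$,
\begin{equation}\label{small}
\max_{q\in\T^5}\int_{\T^4}f\big(\psi\circ g(q+a)\big)\,da<\delta.
\end{equation}

\emph{Step 2: restoring integrability.} Let $\hat g$ be the cotangent lift of $g$, and put $\Psi_1=\Psi\circ\hat g$. The lift preserves $Z\cdot p$ for every $Z\in V$. Hence, near the zero section,
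$$H\circ\Psi_1=X\cdot p+K,\qquad F\circ\Psi_1=Y\cdot p,$$
where $K=k\circ\hat g$ is invariant under the translations along $V$.

Choose a rational plane $\Pi\subset V$ that contains $X$ and $Y$. After a change of coordinates in $GL(5,\Z)$, we have coordinates $(\theta,x)$ in which $\partial_{x_1},\partial_{x_2}$ span $\Pi$ and $\partial_\theta,\partial_{x_1},\partial_{x_2}$ span $V$. Write $\partial_\theta=Z+\kappa Y$ with $Z\in\R^2$ and $\kappa\in\R$.

Fix a small $\rho>0$. Then apply Proposition \ref{key} to $K$, with a sufficiently small $\delta_1$ in place of $\delta$. Let $\widetilde H$ be obtained from $H$ by adding, in the chart $\Psi_1$, the function
$$R-\lambda\kappa\,\chi(p/\rho)\,Y\cdot p.$$
This function commutes with $Y\cdot p$ and is supported where $F\circ\Psi_1=Y\cdot p$. So $\{\widetilde H,F\}=0$ on all of $T^*\T^5$.

The chart $\Phi$ preserves $X\cdot p$ and $Y\cdot p$, because $X,Y\in\Pi$. With $\Psi'=\Psi_1\circ\Phi$ we therefore have, near the zero section,
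\begin{equation}\label{normal}
\widetilde H\circ\Psi'=(X+\lambda Z)\cdot p+\tilde k(p),\qquad F\circ\Psi'=Y\cdot p,
\end{equation}
where $\tilde k=O(|p|^2)$ and $\tilde k''(0)>0$. If $\delta_1$ is small enough, then $(\widetilde H,F)$ satisfies (a), the base map $\psi'$ of $\Psi'$ satisfies (b), and \eqref{small} holds with $\psi'$ in place of $\psi\circ g$.

\emph{Step 3: the new frequencies.} Choose $\rho'>0$ so that \eqref{normal} holds on $\{|p|\le\rho'\}$ and $\Psi'$ maps this set into $\{|p|<\delta\}$. In the chart $\Psi'$, add to each of $\widetilde H$ and $F$ a small linear function of $p$ multiplied by $\chi(p/\rho')$. The resulting functions still commute, since both depend on $p$ alone where they have been changed. In this way we may replace $(X+\lambda Z,Y)$ by any nearby pair $(X',Y')\in\R^2\times(\R^4\setminus\R^2)$, while keeping (a) and the chart $\Psi'$.

First choose $(X',Y')$ so that the line $\R(X'+Y')$ is dense in $\T^4$. The time averages of $f\circ\psi'$ along this linear flow converge uniformly on $\T^5$ to its averages over the cosets of $\T^4$. So (c) holds for some $T$. For this $T$, condition (c) is open in $(X',Y')$, and we finish by passing to nearby rational vectors.
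\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume that $\delta$ is small. Start with the admissible pair
$$H^{(0)}=\tfrac12|p|^2+a_0\chi(p/\delta)p_1,\qquad F^{(0)}=a_0\chi(p/\delta)p_3,$$
where $a_0>0$ is a sufficiently small rational number and the chart is the identity. Put $U_{-1}=\T^5$.

Suppose that $(H^{(n)},F^{(n)})$ is admissible, with base map $\psi_n$, and that $\psi_n(\T^4)\subset U_{n-1}$. Choose an open neighborhood $U_n$ of $\psi_n(\T^4)$, of measure less than $2^{-n}$, with $\overline{U_n}\subset U_{n-1}$. Choose a continuous $f_n:\T^5\to[0,1]$ that is $0$ on $\psi_n(\T^4)$ and $1$ outside $U_n$. Apply Proposition \ref{step} with $f_n$, $r+n$ and a small $\delta_n<\delta$. This gives $(H^{(n+1)},F^{(n+1)})$, $\psi_{n+1}$, $g_n$ and $T_n$. By (b), we have $\psi_{n+1}(\T^4)\subset U_n$ if $\delta_n$ is small.

We take $\sum\delta_n$ much smaller than $a_0$. Then the pairs converge in $C^\infty$ to a commuting pair $(H,F)$. For each $n$, property (c) is an open condition on the vector field. By taking the later $\delta_j$ small enough, we ensure that it holds for $v_{H+F}$, with $f_n$, $T_n$ and $\delta_n$, for every $n$.

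Put $H_1=H$ and $H_2=H+F$. They satisfy the stated bounds, and hence are Tonelli. The first component of $v_{H_i}$ is close to $a_0$, so there is no equilibrium on the zero section. Since $H_i(q,0)=0$, we have $L_{H_i}\ge0$, with equality exactly on the graph of $v_{H_i}$. Thus $\alpha_{H_i}(0)=0$, and the $0$-minimal measures are exactly the invariant probability measures of $v_{H_i}$, placed on the zero section.

Let $\mu$ be such a measure for $H_2$. By (c), for $n\ge j$,
$$\mu(\T^5\setminus U_j)\le\mu(\T^5\setminus U_n)\le\int f_n\,d\mu\le\delta_n.$$
So $\mu(U_j)=1$ for all $j$. Hence $\Sigma=\pi\MM_{H_2,0}$ lies in $\bigcap_j\overline{U_j}$, which has measure zero.

Now consider $H_1$. Fix $q\in\T^5$ and $n\ge0$. Put $z_n=\psi_n^{-1}(q)$ and, for $j\ge n$,
$$z_{j+1}=g_j^{-1}(z_j),\qquad\iota_j(a)=\psi_j(z_j+a)\quad(a\in\T^2).$$
The image of Haar measure under $\iota_j$ is invariant for $v_{H^{(j)}}$, because the vector $X$ of an admissible pair lies in $\R^2$. By (b), the point $\iota_{j+1}(a)$ is within $\delta_j$ of $\psi_j(g_j(z_{j+1}+a))=\iota_j(a)$. So the maps $\iota_j$ converge uniformly to a continuous map $\iota$.

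Let $\mu$ be the image of Haar measure under $\iota$. Passing to the limit gives $\int dh(v_{H_1})\,d\mu=0$ for every smooth $h$, so $\mu$ is invariant for $v_{H_1}$. Its support contains $\iota(0)$, which is within $\sum_{j\ge n}\delta_j$ of $q$. Since $q$ and $n$ are arbitrary, $\MM_{H_1,0}$ is the whole zero section.
\end{proof}

\section{Proof of Theorem 2}

Write $H=H_1$ and $G=H_2$, and drop $c$ from the notation. By \eqref{known}, the action $(s,t)\mapsto\phi^s_H\phi^t_G$ of $\R^2$ preserves the common Aubry set $\AU$. The projections of $X_H$ and $X_G$ are continuous vector fields $X$ and $Y$ on $\pi\AU$. Since $\AU$ is a Lipschitz graph, $d\pi$ is injective on the span of $X_H$ and $X_G$ at each point of $\AU$. Below, $C$ denotes various constants independent of $t$.

\begin{lem}\label{cyl}
No point of $\AU$ has stabilizer $\Z(P,0)$ with $P>0$.
\end{lem}

\begin{proof}
Suppose that $z$ is such a point, and put $\gamma_t(s)=\pi\phi^s_H\phi^t_G(z)$. Then $X$ and $Y$ are independent along these curves, and $(s,t)\mapsto\gamma_t(s)$ is a $C^1$ diffeomorphism of $(\R/P\Z)\times\R$ onto an open set $O\subset M$. Over $O$, the Aubry set is the graph of a $C^1$ form $p_0$. Let $\xi$ be the 1-form on $O$ with $\xi(X)=0$ and $\xi(Y)=1$.

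Over any relatively compact subcylinder of $O$, the implicit function theorem gives, for small $\varepsilon$, a $C^1$ form $p_\varepsilon=p_0+\varepsilon\xi+o(\varepsilon)$ on whose graph $H=\alpha_H$ and $G=\alpha_G+\varepsilon$. The tangent planes of this graph are spanned by $X_H$ and $X_G$. So the graph is Lagrangian, and $p_\varepsilon$ is closed. Taylor's formula for $H$ gives, uniformly,
$$(p_\varepsilon-p_0)(X)=-\tfrac12\varepsilon^2H_{pp}(\xi,\xi)+o(\varepsilon^2).$$
The integral of the closed form $p_\varepsilon-p_0$ over $\gamma_t$ does not depend on $t$. Hence neither does $\int_0^PH_{pp}(\xi,\xi)\,ds$, and
\begin{equation}\label{xi}
\int_0^P|\xi(\gamma_t(s))|^2\,ds\le C\qquad\text{for all }t\in\R.
\end{equation}

Let $\Delta=|X\wedge Y|$, so that $|X|=|\xi|\Delta$. The function $\Delta$ is bounded, and $\iint\Delta\,ds\,dt$ is the area of $O$, which is finite. So $\int_0^P\Delta^2ds\to0$ along some sequence $t_j$. By \eqref{xi} and the Cauchy-Schwarz inequality, the length of $\gamma_{t_j}$ tends to $0$. After passing to a subsequence, these loops shrink to a point $q\in\pi\AU$.

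In a coordinate disc around $q$, the tangent $X$ of the simple closed curve $\gamma_{t_j}$ takes every oriented direction, while $\det(X,Y)$ keeps one sign along the curve. This is impossible for large $j$ unless $Y(q)=0$. But then $|\xi|\ge1/|Y|\to\infty$ uniformly on $\gamma_{t_j}$, which contradicts \eqref{xi}.
\end{proof}

\begin{lem}\label{length}
Let $z\in E_H$ with $X_G(z)\ne0$, and put $z_t=\phi^t_G(z)$. Then
$$|Y(\pi z_t)|\ge\frac1{C(1+t)}\qquad\text{for }t\ge0.$$
\end{lem}

\begin{proof}
We work in $T_z(T^*M)$, with its symplectic form $\omega$. Let $Q$ be the Hessian of $H$ at the critical point $z$. All the $z_t$ are critical points of $H$, so $X_G(z)$ lies in the kernel of $Q$.

Let $V_t$ be the image under $d\phi_G^{-t}$ of the vertical plane at $z_t$. Since $\phi^t_G$ preserves $H$, the form $Q|_{V_t}$ corresponds to $H_{pp}(z_t)$ and is positive definite. Let $n_t,\xi_t\in V_t$ be $C^1$ curves. The linearized Hamilton equations show that $\omega(n_t,\dot\xi_t)$ equals, up to sign, $G_{pp}(z_t)$ evaluated on the two corresponding vertical vectors. Since $G_{pp}\le CH_{pp}$ on $\AU$,
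\begin{equation}\label{twist}
|\omega(n_t,\dot\xi_t)|\le C\,Q(n_t)^{1/2}Q(\xi_t)^{1/2}.
\end{equation}

A vector $\xi_t\in V_t$ with $d_zG(\xi_t)=1$ corresponds to a covector that takes the value $1$ on $Y(\pi z_t)$. It therefore satisfies $1\le C\,Q(\xi_t)^{1/2}|Y(\pi z_t)|$. So it suffices to find such vectors with $Q(\xi_t)^{1/2}\le C(1+t)$.

Consider the affine plane $\Pi=\{d_zG=1\}/\R X_G(z)$. Its direction is the symplectic plane $\ker d_zG/\R X_G(z)$. Since $Y(\pi z_t)\neq0$, the set $V_t\cap\{d_zG=1\}$ maps bijectively onto a line $\ell_t\subset\Pi$. The form $Q$ descends to a polynomial on $\Pi$, whose quadratic part is positive on the direction of $\ell_t$.

This quadratic part is not positive definite. If it were, $H$ would have a strict local minimum at $z$ on a disc transverse to $X_G$ in $\{G=\alpha_G\}$. The set $\{H=\alpha_H,\ G=\alpha_G\}$ would then reduce near $z$ to an arc of the orbit $z_t$. But take a common backward weak KAM solution $u$. The point $(q,\eta+d_qu)$ lies in this set for almost every $q$, and by semi-concavity it tends to $z$ as $q\to\pi z$. This is a contradiction.

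Hence, in suitable affine coordinates on $\Pi$,
$$Q=\kappa+y_1^2-y_2^2\qquad\text{or}\qquad Q=\kappa+y_1^2+by_2,$$
with $\kappa,b\in\R$. In both cases $y_1$ is not constant on $\ell_t$. Let $\xi_t\in V_t$ represent the point $(0,y_2(t))$ of $\ell_t$. In the first case $Q(\xi_t)\le\kappa$, and we are done.

In the second case, let $n_t\in V_t\cap\ker d_zG$ have $y_1$-component $1$. Then $Q(n_t)=1$, and $\omega(n_t,\dot\xi_t)$ is a fixed nonzero multiple of $\dot y_2$. By \eqref{twist},
$$\Big|\frac d{dt}Q(\xi_t)\Big|=|b\dot y_2|\le C\,Q(\xi_t)^{1/2}.$$
So $Q(\xi_t)^{1/2}$ grows at most linearly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The supports of the ergodic $\phi_H$-invariant probability measures on $\AU$ have dense union in $\MM_H$. Let $\mu$ be one of these measures. Choose a recurrent point $z\in\supp\mu$ whose $\phi_H$-orbit is dense in $\supp\mu$. There are three cases.

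Suppose first that $X_G(z)=aX_H(z)$ for some $a\in\R$. This relation persists along the orbit, and hence holds on $\supp\mu$. So $\mu$ is $\phi_G$-invariant, and $\supp\mu\subset\MM_G$.

Suppose next that $X_H(z)$ and $X_G(z)$ are independent. The stabilizer $\Lambda$ of $z$ is then discrete. The $\R^2$-orbit of $z$ projects onto an open subset of $M$ and is homeomorphic to $\R^2/\Lambda$. Since $z$ is recurrent, either $\Lambda=\Z(P,0)$ with $P>0$, or $\Lambda$ has rank two. Lemma \ref{cyl} excludes the first possibility. So the orbit is a torus, and its Haar measure shows that $\supp\mu\subset\MM_G$.

In the remaining case, $z\in E_H$, $X_G(z)\ne0$ and $\supp\mu=\{z\}$. Since $E_H$ is closed, we have proved that $\MM_H\subset\MM_G\cup E_H$.

Now assume that $\pi E_H$ has finite one-dimensional Hausdorff measure. In the remaining case, the curve $\pi z_t$ lies in $\pi E_H$ and has infinite length by Lemma \ref{length}. It is therefore not injective. So $z$ is periodic for $\phi_G$, and $z\in\MM_G$. Thus $\MM_H\subset\MM_G$, and (2) follows by symmetry.

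Put $m_H(q)=\min_pH(q,p)$. The existence of weak KAM solutions gives $m_H\le\alpha_H(c')$ for every class $c'$, while $m_H=\alpha_H(c)$ on $\pi E_H$. So $E_H$ is empty unless $c$ minimizes $\alpha_H$. This proves (1).

In case (3) the function $m_H$ is real analytic. If it is not identically $\alpha_H(c)$, then $\pi E_H$ lies in a proper analytic subset of $M$. Such a set has finite length, so $\MM_H\subset\MM_G$ as above.

If $m_H\equiv\alpha_H(c)$, then $\{H=\alpha_H(c)\}$ is the graph of an analytic form $p_0$. This form equals $\eta+du$ for any common weak KAM solution $u$. So $p_0$ is closed, and $G=\alpha_G(c)$ on its graph. Every point of the graph is an equilibrium of $H$ that carries a $c$-minimal Dirac measure, so the graph is $\AU$. Writing $p=p_0+\xi$, we have
$$H=\alpha_H+\tfrac12A(\xi,\xi)+O(|\xi|^3),\qquad G=\alpha_G+\xi(Y)+O(|\xi|^2),$$
with $A$ positive definite. The terms of degree two in $\{H,G\}=0$ say that the flow of $Y$ preserves $A$. It therefore preserves the associated Riemannian area, and $\MM_G=\AU\supset\MM_H$. By symmetry, (3) follows.
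\end{proof}

\section{Proof of Theorem 3}

After replacing $H_i$ by $H_i(q,\eta+p)-\alpha_{H_i}(c)$, we may assume that $\eta=0$ and $\alpha_{H_i}(0)=0$. Let $A^t_H(x,y)$ be the least $L_H$-action of a curve from $x$ to $y$ in time $t$. The following identity is stated for the semigroups in \cite[Remark 6.1]{CL}. We recall its proof by the method of \cite{CL,Za}.

\begin{lem}\label{sum}
If $H$ and $K$ are commuting Tonelli Hamiltonians, then
$$A^t_{H+K}(x,y)=\min_{q\in M}\big(A^t_H(x,q)+A^t_K(q,y)\big).$$
\end{lem}

\begin{proof}
For $z\in T^*M$, consider the triangle $\phi^{s_1}_H\phi^{s_2}_K(z)$, $0\le s_2\le s_1\le t$. It is isotropic, and $H$ and $K$ are constant on it. Its boundary consists of an orbit of $H+K$ and of an orbit of $H$ followed by an orbit of $K$. By Stokes' formula these two paths have the same action. A minimizer for the left side lifts to a path of the first kind. A minimizer for the right side lifts to a path of the second kind, since the two momenta agree at the junction by the first variation formula. Both inequalities follow.
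\end{proof}

By the a priori compactness of minimizers \cite{Fa}, there is $R>0$ such that every minimizer of $L_{H_2}$ of duration $\ge1$ has energy $\le R$. The sublevel sets of $H_2$ are compact. So there are $C\ge1$ and a smooth convex function $f$, with $f(s)=Cs$ for $s\le R$, such that
$$f'(H_2)\,(H_2)_{pp}\ge(H_1)_{pp}+(H_2)_{pp}\qquad\text{on }T^*M.$$
Put $K=f(H_2)-H_1$. Then $K-H_2$ is fiberwise convex, so $K$ is Tonelli. It commutes with $H_1$. By \eqref{known} it has the same weak KAM solutions and the same Aubry set as $H_1$ and $H_2$. Since $K$ vanishes on this set, $\alpha_K(0)=0$.

We claim that
\begin{equation}\label{time}
A^t_{f(H_2)}=A^t_{CH_2}=A^{Ct}_{H_2}\qquad\text{for }t\ge1.
\end{equation}
The second equality is a change of time. For the first, let $\gamma$ be a minimizer of $L_{f(H_2)}$ of duration $t$. Its lift lies in a level $\{H_2=e\}$. Let $\ell$ be the affine function tangent to $f$ at $e$. Then $L_{f(H_2)}\le L_{\ell(H_2)}$, with equality along $\gamma$. So $\gamma$ also minimizes $L_{\ell(H_2)}$, with the same action. After a linear change of time, it is a minimizer of $L_{H_2}$ of energy $e$ and duration $f'(e)t\ge1$. Hence $e\le R$ and $\ell(s)=Cs$, which proves \eqref{time}.

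Apply Lemma \ref{sum} to $f(H_2)=H_1+K$, in either order. Together with \eqref{time}, it gives
$$T^\pm_{H_2,0,Ct}=T^\pm_{K,0,t}\circ T^\pm_{H_1,0,t}\qquad\text{for }t\ge1.$$
The operator $T^\pm_{K,0,t}$ is non-expansive and fixes $w$. This proves Theorem \ref{t3}. \qed

\end{document}
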